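# The Limits of Metric Equational Reasoning for Higher-Order Probabilistic and Quantum Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metric equational systems for linear λ-calculus derive upper bounds on the distance between two programs, and they are complete for a class of categorical models. We ask whether they can also be made complete for the *context distance*, the largest difference in probability that a surrounding program can observe.

Our main result is a dichotomy for terminating quantum programs. For a type built from registers of at least eleven qubits, the context distance has a recursively enumerable axiomatisation if and only if the type has order at most one. Across second-order types the failure is total: for every sound, recursively enumerable theory there are programs at arbitrarily small distance for which the theory proves no bound below 1. Exact equivalence at the same types is decidable.

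For probabilistic programs over bits, in contrast, a complete axiomatisation exists at all types, and the distance problem is NEXP-complete.

## 1 Introduction

When a probabilistic or quantum component is replaced by an approximation, one needs to bound the effect on every program that uses it. The best such bound is the *context distance* of Crubillé and Dal Lago [3]. Since its definition quantifies over all contexts, one would like to obtain it by deduction. Dahlqvist and Neves [4] provided a framework for such deductions. Extending quantitative algebra [15] to linear λ-calculus, they derive metric equations $v =_q w$, and they prove that an equation is derivable exactly when it holds in all models of the axioms. This leaves open whether the axioms can be chosen so that the derivable bounds are the true ones.

Our starting point is that the context of a higher-order program is a team of players who cannot communicate. Consider, for $i\in\{0,1\}$, the program

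$$
v_i \;=\; \lambda f.\ \text{toss fair coins } x,y;\ \text{return } (y,\ f(x)\oplus xy\oplus i). \tag{1}
$$

A context that tries to guess $i$ has two parts. The argument $f$ sees $x$, and the continuation sees $y$. The language has no mutable state, so the first part cannot pass $x$ to the second except through the program. The two parts are playing the CHSH game, and in a quantum language they may share entanglement. The distance between $v_0$ and $v_1$ is $1/2$ for probabilistic contexts and $1/\sqrt2$ for quantum ones.

**Contributions.** Call a metric theory *effective* if its axioms are recursively enumerable, and *sound* if it proves nothing false about output probabilities. We work in linear λ-calculus without recursion, exponentials or infinite data types, and prove the following.

1. Every effective sound theory of quantum programs is incomplete in the strongest sense. There are second-order terms $v_k,w_k$ at distance at most $1/k$ for which it proves no equation $v_k =_q w_k$ with $q<1$ (Theorem 9). This holds even with the infinitary Archimedean rule of [4].
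2. For a type built from registers of at least eleven qubits, an effective sound theory that is complete at this one type exists if and only if the type has order at most one (Theorem 15).
3. For probabilistic programs over bits, one effective sound theory is complete at all types, and the distance problem is NEXP-complete (Theorem 16).

The negative results use MIP\* = RE [14]. That theorem concerns games of unbounded size, whereas the terms of one type denote vectors in one finite-dimensional space. Most of the work in (2) goes into compressing an arbitrary game into a fixed dimension. We do not classify the higher-order types over narrower registers.

**Outline.** Section 2 presents the two calculi and relates axiomatisability to computability. Section 3 proves the results above. Section 4 applies them to example (1), to first-order axioms, and to the presheaf model of [5]. Section 5 concludes. The appendix contains the proofs deferred from the main text. The reader will need linear λ-calculus and basic quantum information theory [17].

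**Related work.** The system of [4] has been applied to quantum programs [5] and extended with graded modalities [6] and additive disjunction [16]. The completeness theorems in those works are relative to classes of models. Crubillé and Dal Lago [3] characterise the context distance of an affine probabilistic calculus by traces. Dal Lago, Hoshino and Pistone [7] compare the observational, denotational and equational metrics of a deterministic linear calculus over the reals, and show that some comparisons are strict. Their results concern particular metrics, while Theorem 9 covers all effective theories at once. For exact equivalence, Selinger and Valiron [21] gave a finite-dimensional fully abstract model of a linear quantum λ-calculus.

Distances between quantum channels and sequential strategies are well understood [2, 12, 20]. Our treatment of order one follows that work and the description of circuits with classical control of order in [23].

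Fu, Miller and Slofstra [10] proved that *exact* membership in a quantum correlation set of fixed size is undecidable. Gao, Yu and Zhi [11] separated the approximate and commuting models with eight binary questions. Neither statement excludes approximation to arbitrary precision at a fixed size, which is what we need to exclude. We use the quantum XOR games of Regev and Vidick [19], which Harris [13] related to Connes' embedding problem. We also borrow oracularisation from [14], the inner-product argument of the quantum Goldreich–Levin theorem [1], and the passage from synchronous strategies to traces [18].

## 2 Metric theories for probabilistic and quantum programs

We use the linear λ-calculus of [4] with one ground type $X$:

$$
\mathbb A ::= X \mid \mathbb I \mid \mathbb A\otimes\mathbb A \mid \mathbb A\multimap\mathbb A,
$$

$$
v ::= x \mid o(v,\dots,v) \mid \ast \mid v\ \mathtt{to}\ \ast.\,v \mid v\otimes v \mid \mathtt{pm}\ v\ \mathtt{to}\ x\otimes y.\,v \mid \lambda x:\mathbb A.\,v \mid v\,v .
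$$

Here $o$ ranges over operation symbols, and each variable is used exactly once. The types $X$ and $\mathbb I$ have *order* 0, and

$$
\operatorname{ord}(\mathbb A\otimes\mathbb B)=\max(\operatorname{ord}\mathbb A,\operatorname{ord}\mathbb B),\qquad
\operatorname{ord}(\mathbb A\multimap\mathbb B)=\max(\operatorname{ord}\mathbb A+1,\operatorname{ord}\mathbb B).
$$

We identify types of order 0 with tensor powers $X^n$. Terms are interpreted in the autonomous category of finite-dimensional vector spaces over the complex numbers $\mathbf C$. We consider two signatures.

- In the *quantum calculus*, $X=\mathsf Q$ denotes the space of $2\times2$ matrices. The operations are preparation of $|0\rangle$, the gates $\mathtt H$, $\mathtt T$ and $\mathtt{CNOT}$, and deletion $\mathsf Q\to\mathbb I$, which denotes the trace.
- In the *probabilistic calculus*, $X=\mathsf{bit}$ denotes the diagonal $2\times2$ matrices. The operations are the constants $0$ and $1$, a fair coin, nand, copying and deletion.

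Both calculi also have, at every type, a conditional swap $\mathtt{cond}_{\mathbb A}:X,\mathbb A,\mathbb A\to\mathbb A\otimes\mathbb A$. It denotes the map

$$
\rho\otimes u\otimes u'\mapsto \rho_{00}\,u\otimes u'+\rho_{11}\,u'\otimes u .
$$

A linear map is *definable* if it is the denotation of a term. A *channel* is a completely positive, trace-preserving map. Circuits over the above gates define all Boolean functions, fair coins and standard-basis measurements exactly. They also approximate every channel between qubit registers [17].

**Lemma 1 (Normal forms).** *A linear map $[\![\Gamma]\!]\to[\![\mathbb C]\!]$ is definable if and only if it denotes a cut-free derivation of $\Gamma\vdash\mathbb C$ built from the following rules:*

- *the identity $X\vdash X$, and the usual left and right sequent rules for $\mathbb I$, $\otimes$ and $\multimap$;*
- **(op)** *precomposition with an operation other than $\mathtt{cond}$, acting on ground entries of the context;*
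- **(if)** *from $t_0,t_1:\Gamma\vdash\mathbb C$, form the map $\Gamma,X\vdash\mathbb C$ given by $\gamma\otimes\rho\mapsto\rho_{00}t_0(\gamma)+\rho_{11}t_1(\gamma)$.*

*Definable maps between types of order 0 are channels. Every type $\mathbb A$ has a closed term, and a definable map $\mathrm{er}_{\mathbb A}:\mathbb A\vdash\mathbb I$ that sends every closed term to $1$.*

The left rules for $\mathbb I$ and $\otimes$ only insert canonical isomorphisms. We therefore treat a context as the list of its tensor factors, each of which is $X$ or a function type.

For a closed term $v:X$, put $\Pr(v)=[\![v]\!]_{11}$. This is the probability of observing $1$.

**Definition 2 (Context distance).** A *test* at $\mathbb A$ is a term $x:\mathbb A\rhd c:X$. For closed terms $v,w:\mathbb A$, let

$$
d(v,w)=\sup_c\,\bigl|\Pr(c[v/x])-\Pr(c[w/x])\bigr| .
$$

For open terms we first abstract the free variables.

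A *metric theory* $\mathcal T$ is a symmetric theory in the sense of [4] over the metric quantale. Its axioms are equations-in-context $v=_q w$, where $q$ is a non-negative rational or $\infty$. Its theorems are generated from the axioms and from the βη and commuting conversions, labelled by $0$. The rules are:

- reflexivity, symmetry, the triangle inequality and exchange;
- increasing a label, and taking the minimum of finitely many labels;
- compatibility with term formers and substitution, where labels are added;
- the Archimedean rule, which infers $v=_q w$ from $v=_r w$ for all $r>q$.

Let $d_{\mathcal T}(v,w)$ be the infimum of the $q$ for which $v=_q w$ is a theorem.

**Definition 3.** A theory $\mathcal T$ is *effective* if its axioms are recursively enumerable. It is *sound* if $|\Pr(v)-\Pr(w)|\le d_{\mathcal T}(v,w)$ for all closed $v,w:X$. It is *complete at $\mathbb A$* if $d_{\mathcal T}=d$ on closed terms of type $\mathbb A$.

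A real-valued function of two terms is *upper semicomputable* if one can enumerate the triples $(v,w,q)$, with $q$ rational, at which its value is less than $q$. It is *computable* if it can be approximated to any requested precision.

**Proposition 4.** *If $\mathcal T$ is sound then $d\le d_{\mathcal T}$. If $\mathcal T$ is effective then $d_{\mathcal T}$ is upper semicomputable. For a decidable set of types, the following are equivalent:*

1. *some effective sound theory is complete at all these types;*
2. *$d$ is upper semicomputable on closed terms of these types;*
3. *$d$ is computable on closed terms of these types.*

*Proof.* The first claim follows by substituting $v$ and $w$ into a test.

For the second, we show that if $v=_q w$ is a theorem and $r>q$ is rational, then $v=_r w$ has a finite derivation without the Archimedean rule. We use induction on derivations. For a finitary rule, divide the slack $r-q$ among the premises. For the Archimedean rule, apply the induction hypothesis to a premise whose label lies strictly between $q$ and $r$. Finite derivations can be enumerated, so $d_{\mathcal T}$ is upper semicomputable. (Compare the approximate completeness theorem of [16].) This also gives (1) ⇒ (2).

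Denotations of terms have computable algebraic entries. Enumerating tests therefore approximates $d$ from below, which gives (2) ⇒ (3).

Assume (3), and take as axioms all closed equations $v=_q w$ at the given types with $d(v,w)<q$. It suffices to show that every rule preserves the property $d(v,w)\le q$. The conversions preserve denotations, and $d$ is a pseudometric. For exchange and the compatibility rules, change one argument at a time. After abstracting free variables, the resulting term is the image of that argument under a definable map. Definable maps do not increase $d$, because they compose with tests. ∎

## 3 From contexts to non-local games

Until Theorem 16 we work in the quantum calculus.

### 3.1 Tests at second order

Write $\mathbb S_{k,l,m}=(\mathsf Q^k\multimap\mathsf Q^l)\multimap\mathsf Q^m$. For a closed term $v$ of this type and a channel $\Phi:\mathsf Q^n\otimes\mathsf Q^k\to\mathsf Q^l$, define

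$$
v[\Phi]:[\![\mathsf Q^n]\!]\to[\![\mathsf Q^m]\!],\qquad \sigma\mapsto[\![v]\!]\bigl(\Phi(\sigma\otimes-)\bigr).
$$

**Lemma 5.** *For closed $v,w:\mathbb S_{k,l,m}$,*

$$
d(v,w)=\sup\ \Bigl|\operatorname{Tr}\Bigl[E\,\bigl((v[\Phi]-w[\Phi])\otimes\mathrm{id}\bigr)(\rho)\Bigr]\Bigr| .
$$

*The supremum is over all $n,n'$, all states $\rho$ on $\mathsf Q^n\otimes\mathsf Q^{n'}$, all channels $\Phi$ as above, and all operators $0\le E\le1$ on $\mathsf Q^m\otimes\mathsf Q^{n'}$.*

*Proof.* Read a cut-free derivation of $\mathbb S_{k,l,m}\vdash\mathsf Q$ from the root. Each branch consists of (op) and (if) rules, followed by the left rule for $\mathbb S_{k,l,m}$. The initial rules select a branch at random and prepare a state $\rho$. The left rule has premises

$$
\mathsf Q^n\vdash\mathsf Q^k\multimap\mathsf Q^l
\qquad\text{and}\qquad
\mathsf Q^m,\mathsf Q^{n'}\vdash\mathsf Q .
$$

By Lemma 1, the first is a curried channel $\Phi$. The second is a channel, and its probability of output $1$ is given by some $E$. Every test is thus a convex combination of tests of the stated form. Conversely, circuits approximate any $\rho$, $\Phi$ and $E$. ∎

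A *game* $G$ consists of a distribution $\mu$ on pairs of questions $(x,y)$ and a predicate that accepts or rejects answers $(a,b)$ to those questions. Questions and answers are bit strings of fixed length, and $\mu$ is sampled from finitely many fair coins. In a *strategy*, two players, Alice and Bob, share a finite-dimensional state. Each applies a measurement that depends only on their own question. The value $\operatorname{val}(G)$ is the supremum of the acceptance probabilities.

A *representation* of $G$ consists of projective measurements $(P^x_a)_a$ and $(R^y_b)_b$ on one non-zero Hilbert space, such that $P^x_aR^y_b=0$ whenever $\mu(x,y)>0$ and $(x,y,a,b)$ is rejected.

**Theorem 6 (Ji, Natarajan, Vidick, Wright and Yuen [14, §12]).** *From a Turing machine $M$ one can compute a game $G_M$ with the following properties. If $M$ does not halt, then $\operatorname{val}(G_M)\le1/2$. If $M$ halts, then $G_M$ has a finite-dimensional representation in which $P^x_a$ commutes with $R^y_b$ whenever $\mu(x,y)>0$.*

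The representation is the perfect projective, consistent and commuting strategy of [14], restricted to the support of its reduced state.

In a *projection game*, each triple $(x,y,a)$ admits at most one accepted $b$. We denote it by $\pi(x,y,a)$ when it exists. The $k$-fold parallel repetition $G^k$ of a projection game is again a projection game.

**Theorem 7 (Dinur, Steurer and Vidick [8]).** *For every $\eta>0$ there is $\gamma<1$ such that every projection game with $\operatorname{val}(G)\le1-\eta$ satisfies $\operatorname{val}(G^k)\le\gamma^k$ for all $k$.*

### 3.2 Incompleteness

**Theorem 8.** *From a Turing machine $M$ and a rational $\varepsilon>0$ one can compute closed terms $v_0,v_1$ of some type $\mathbb S_{k,l,m}$ such that $d(v_0,v_1)=1$ if $M$ halts, and $d(v_0,v_1)\le\varepsilon$ otherwise.*

*Proof.* We first turn $G_M$ into a projection game $G'$. Sample $(x,y)$ from $\mu$ and send both questions to Alice, who answers $(a,b)$. Send Bob either $(1,x)$ or $(2,y)$, with equal probability. Accept if $G_M$ accepts $(x,y,a,b)$ and Bob's answer is $a$ or $b$, respectively.

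If $M$ halts, Alice measures $(P^x_aR^y_b)_{a,b}$ on half of a maximally entangled state, and Bob uses the transposes of $P^x$ and $R^y$. They always win.

Suppose instead that $M$ does not halt, and that a strategy for $G'$ loses with probability $\eta$. By dilation we may assume that it is projective, with pure state $\psi$. Let $C^{xy}_a$ be Alice's projection for her first answer being $a$. Let $N^x_a$ and $\bar N^y_b$ be Bob's projections for his two kinds of question. Each kind has losing probability at most $2\eta$, so

$$
\mathbb E\sum_a\|(C^{xy}_a\otimes1-1\otimes N^x_a)\psi\|^2\le4\eta .
$$

Draw $y'$ independently from $\mu(\,\cdot\mid x)$. The triangle inequality gives

$$
\mathbb E\sum_a\|((C^{xy}_a-C^{xy'}_a)\otimes1)\psi\|^2\le16\eta .
$$

Now play $G_M$ as follows: Alice draws $y'$ and measures $C^{xy'}$, and Bob measures $\bar N^y$. The square root of their losing probability is

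$$
\Bigl(\mathbb E\sum_{(a,b)\text{ rejected}}\|(C^{xy'}_a\otimes\bar N^y_b)\psi\|^2\Bigr)^{1/2}\le\sqrt{2\eta}+4\sqrt\eta\le\sqrt{30\eta}.
$$

Hence $\eta\ge1/60$. By Theorem 7 we can compute a repetition $G$ of $G'$ that has a perfect strategy if $M$ halts, and has value at most $\varepsilon^2$ otherwise.

Define $v_i$ to act on its argument $f$ as follows.

1. Sample questions $(x,y)$ of $G$, and a uniform string $r$ of the length of Bob's answers.
2. Apply $f$ to a copy of $x$, and measure the result to obtain $a$.
3. Return $(y,r,t)$, where $t=i\oplus r\cdot\pi(x,y,a)$ if $\pi(x,y,a)$ exists and $t=0$ otherwise. The inner product is taken modulo 2.

Consider a test as in Lemma 5. The channel $\Phi$, followed by the measurement in step 2, gives measurements $(A^x_a)_a$ on the first half of $\rho$. The diagonal blocks of $E$ are operators $0\le E^{y,r,t}\le1$ on the second half. Put

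$$
B^{y,r}=E^{y,r,0}-E^{y,r,1},\qquad \hat B^y_b=\mathbb E_r\,(-1)^{r\cdot b}B^{y,r}.
$$

The acceptance probabilities of $v_0$ and $v_1$ differ by

$$
\Delta=\mathbb E_{x,y}\sum_a\operatorname{Tr}\bigl[\rho\,(A^x_a\otimes\hat B^y_{\pi(x,y,a)})\bigr],
$$

where the sum is over those $a$ for which $\pi(x,y,a)$ exists. Parseval's identity gives $\sum_b(\hat B^y_b)^2=\mathbb E_r(B^{y,r})^2\le1$. These squares can therefore be completed to a measurement for Bob. By Cauchy–Schwarz,

$$
\Delta^2\le\mathbb E_{x,y}\sum_a\operatorname{Tr}\bigl[\rho\,(A^x_a\otimes(\hat B^y_{\pi(x,y,a)})^2)\bigr]\le\operatorname{val}(G).
$$

Thus $d(v_0,v_1)\le\varepsilon$ if $M$ does not halt.

If $M$ halts, let $f$ play Alice's part of a perfect strategy. Let the continuation compute Bob's answer $b$ and output $t\oplus r\cdot b$. This output always equals $i$, so $d(v_0,v_1)=1$ by Lemma 5. ∎

**Theorem 9 (Incompleteness).** *For every effective sound theory $\mathcal T$ there is a computable sequence of pairs of closed second-order terms $(v_k,w_k)_{k\ge1}$ such that*

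$$
d(v_k,w_k)\le1/k\qquad\text{and}\qquad d_{\mathcal T}(v_k,w_k)\ge1 .
$$

*The same holds with $d_{\mathcal T}$ replaced by any upper semicomputable function that dominates $d$.*

*Proof.* Let $(v^M_k,w^M_k)$ be the pair given by Theorem 8 for $M$ and $\varepsilon=1/k$. Consider the set of machines $M$ such that $d_{\mathcal T}(v^M_k,w^M_k)<1$ for some $k$. By Proposition 4, this set is recursively enumerable and contains no halting machine. The non-halting machines are not recursively enumerable, so one of them lies outside the set. Its sequence is the required one. ∎

Exact equivalence at these types is decidable. Since states span $[\![\mathsf Q^n]\!]$, Lemma 5 shows that $d(v,w)=0$ if and only if $[\![v]\!]-[\![w]\!]$ vanishes on all channels $\mathsf Q^k\to\mathsf Q^l$. Those channels span the space of maps $\Psi$ for which $\operatorname{Tr}\circ\Psi$ is a multiple of $\operatorname{Tr}$. The condition is therefore one of linear algebra.

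### 3.3 Uncomputability at a single type

The types in Theorem 8 grow with the machine. To remove this dependence, we first replace a game by a system of operator equations of fixed shape. The game is stored in the digits of an eigenvalue.

The system $\mathrm{Sys}(\theta,\delta)$ has two rational parameters, with $\delta>0$. Its unknowns are unitaries $s,S,Y$, projections $p,e,z,r,q_0,\dots,q_6$, and contractions $D,Z$. Write

$$
(g_1,\dots,g_6)=(s,\ s^*,\ p,\ 1-p,\ e,\ 1-e).
$$

The equations are as follows.

- **(S1)** Each of $S,D,z$ commutes with each of $s,p,e$.
- **(S2)** $\sum_bq_b=1$, and $DSq_b=Sq_b(20D-3b)$ for $0\le b\le6$.
- **(S3)** $q_0r=0$ and $(1-r)Sq_0=0$, and $(1-r)Sg_bq_br=0$ for $1\le b\le6$.
- **(S4)** $Dz=\theta z$ and $Y(ze-\delta)=YZ-ZY$.

**Lemma 10.** *From a game $G$ one can compute $\theta$ and $\delta$ with the following properties.*

1. *A finite-dimensional representation of $G$ yields a solution of $\mathrm{Sys}(\theta,\delta)$ on a non-zero finite-dimensional space.*
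2. *In any solution on a non-zero Hilbert space, $h=ze$ is a non-zero projection. The $\ast$-algebra generated by the solution contains projections $P^x_a,R^y_b\le h$ that represent $G$ on the range of $h$.*

*Proof.* Number the projections of a prospective representation as $p_0,\dots,p_{n-1}$. They form a representation exactly when the following monomials vanish:

- the product of any two distinct projections of the same measurement;
- the product of the complements of all projections of a measurement;
- the products $P^x_aR^y_b$ that the game forbids.

Substitute $s^{-i}ps^i$ for $p_i$ and $s^{-i}(1-p)s^i$ for $1-p_i$. Each monomial $\omega$ becomes a word in $g_1,\dots,g_6$. Let $\mathcal L$ list all the words $\omega e$, together with the words $(1-e)s^{-i}ps^ie$ for $i<n$.

Write $\mathcal L$ on a cyclic tape $b_0,\dots,b_{N-1}$. Each word contributes a marker $0$, followed by the indices of its letters from right to left. Positions are read modulo $N$. Define

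$$
\theta_m=\sum_{j\ge0}3b_{m+j}\,20^{-j-1},\qquad\theta=\theta_0,\qquad\delta=\frac1{Nn}.
$$

The $\theta_m$ are rational, lie in $[0,1]$, and satisfy $\theta_{m+1}=20\theta_m-3b_m$.

(1) Let $(p_j)$ be a representation on $\mathcal H$. On $\mathbf C^n\otimes\mathcal H$, let $s$ be the cyclic shift $|j\rangle\mapsto|j+1\rangle$, and put

$$
p=\sum_j|j\rangle\langle j|\otimes p_j,\qquad e=|0\rangle\langle0|\otimes1 .
$$

Every word of $\mathcal L$ then vanishes. Tensor with $\mathbf C^N$. On this new factor let $S$ be the cyclic shift, let $D=\operatorname{diag}(\theta_m)$ and $z=|0\rangle\langle0|$, and let $q_b$ project onto the positions $m$ with $b_m=b$.

Put $r=\sum_m|m\rangle\langle m|\otimes r_m$. Here $r_{m+1}=1$ if $b_m=0$, and otherwise $r_{m+1}$ is the range projection of $g_{b_m}r_m$. Every marker follows a complete word, so $r_m=0$ whenever $b_m=0$. Equations (S1)–(S3) and $Dz=\theta z$ follow.

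Finally, enumerate the standard basis of $\mathbf C^N\otimes\mathbf C^n$ as $\xi_0,\dots,\xi_{Nn-1}$, with $|0,0\rangle$ last. Put $Y\xi_j=\xi_{j+1}$ cyclically, and $Z\xi_j=j\delta\,\xi_j$. Then $Z-Y^*ZY=ze-\delta$, as required.

(2) By (S1), $h=ze$ is a projection. If $h=0$, then (S4) gives $Y^{-j}ZY^j=Z+j\delta$ for all $j$. This is impossible for a contraction $Z$.

Let $\mathcal K_m=\ker(D-\theta_m)$. Each $g_b$ commutes with $S$ and preserves $\mathcal K_m$. For $\xi\in\mathcal K_m$, equation (S2) gives

$$
D\,(Sq_b\xi)=\bigl(\theta_{m+1}+3(b_m-b)\bigr)\,Sq_b\xi .
$$

If $b\ne b_m$, the scalar has modulus at least 2, which forces $q_b\xi=0$. Hence

$$
q_{b_m}\xi=\xi\qquad\text{and}\qquad S\xi\in\mathcal K_{m+1}\qquad\text{for all }\xi\in\mathcal K_m .
$$

Now let $\xi$ lie in the range of $z$, so that $\xi\in\mathcal K_0$. Consider a word of $\mathcal L$ that occupies positions $m+1,\dots,m+l$, and put

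$$
\zeta_0=S^{m+1}\xi=Sq_0S^m\xi,\qquad\zeta_j=Sg_{b_{m+j}}\zeta_{j-1}\quad(1\le j\le l).
$$

By (S3) and induction on $j$, the vector $\zeta_j$ lies both in $\mathcal K_{m+j+1}$ and in the range of $r$. Position $m+l+1$ carries a marker, so $\zeta_l=q_0r\zeta_l=0$. On the other hand,

$$
\zeta_l=S^{m+l+1}g_{b_{m+l}}\cdots g_{b_{m+1}}\xi .
$$

Thus every word of $\mathcal L$ vanishes on the range of $z$.

Put $p_i=s^{-i}ps^i$. The equation $(1-e)p_iez=0$ says that $p_ih=hp_ih$, so $p_i$ commutes with $h$. The remaining words of $\mathcal L$ say that the projections $p_ih$ represent $G$ on the range of $h$. ∎

Next we replace the equations by a linear subspace. Fix $\nu=2^{10}$, and let $L$ be a real subspace of the Hermitian $\nu\times\nu$ matrices. An *$L$-symmetry* is an operator $\Xi=\sum_\alpha H_\alpha\otimes X_\alpha$ with $\Xi^2=1$, where each $H_\alpha\in L$ and the $X_\alpha$ are bounded self-adjoint operators on a non-zero Hilbert space.

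**Lemma 11.** *From $\theta$ and $\delta$ one can compute such a subspace $L$, given by a basis with Gaussian rational entries, with the following properties. A finite-dimensional solution of $\mathrm{Sys}(\theta,\delta)$ yields a finite-dimensional $L$-symmetry. Every $L$-symmetry yields a solution consisting of polynomials in the $X_\alpha$.*

*Proof.* Write each projection as $(1+u)/2$, where $u$ is a unitary with $u^2=1$. Write each contraction as the mean of two unitaries, which is always possible in finite dimension. Replace $s^*$ by a unitary $s'$ with $ss'=1$. The system becomes a list of equations $\sum_\omega c_\omega\omega=0$, where the $c_\omega$ are rational and the $\omega$ are words in 19 unitary unknowns.

Let $W$ consist of the letters and all prefixes of the words that occur, including the empty word $\emptyset$. The auxiliary equations contribute 12 words of length at least two. Equations (S1)–(S4) contribute at most $24$, $7\cdot10$, $5+6\cdot16$ and $9$ such words, respectively. So $W$ has at most 235 non-empty words.

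For a family $t=(t_\omega)_{\omega\in W}$, and each word $\omega u\in W$ with last letter $u$, form the block

$$
\begin{pmatrix}t_\emptyset&t_u\\ t_\omega&-t_{\omega u}\end{pmatrix}.
$$

Let $U(t)$ be the direct sum of these blocks, with some repeated so that there are 256 of them. Put

$$
L=\left\{\begin{pmatrix}0&U(t)\\U(t)^*&0\end{pmatrix}\ :\ t\in\mathbf C^W,\ \ \sum_\omega c_\omega t_\omega=0\text{ for each equation}\right\}.
$$

Splitting operators into real and imaginary parts shows that an $L$-symmetry amounts to a family of operators $t_\omega$ that satisfies these linear equations and makes $U(t)$ unitary. The $t_\omega$ are linear combinations of the $X_\alpha$.

A solution of the system gives such a family by $t_\omega=\omega/\sqrt2$. Conversely, take such a family. The blocks with $\omega=\emptyset$ show that $\sqrt2\,t_\emptyset$ and all $\sqrt2\,t_u$ are unitary. Put $t'_\omega=2t_\emptyset^*t_\omega$. The $t'_\omega$ satisfy the linear equations, $t'_\emptyset=1$, and each $t'_u$ is unitary. Orthogonality of the two rows of a block gives $t_\omega t_\emptyset^*=t_{\omega u}t_u^*$, and hence $t'_{\omega u}=t'_\omega t'_u$. The unitaries $t'_u$ therefore solve the system. ∎

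Let $\operatorname{tr}$ be the normalised trace. Choose a $\operatorname{tr}$-orthonormal basis $H_1,\dots,H_{\nu^2}$ of the Hermitian matrices whose first $\ell$ members span $L$. Define

$$
\beta(L)=\sup\ \sum_{\alpha\le\ell}\langle\psi,(A_\alpha\otimes B_\alpha)\psi\rangle .
$$

The supremum is over finite-dimensional spaces $\mathcal H,\mathcal H'$, unit vectors $\psi\in\mathcal H\otimes\mathcal H'$, and self-adjoint contractions

$$
A=\sum_{\alpha\le\nu^2}H_\alpha\otimes A_\alpha\ \text{ on }\mathbf C^\nu\otimes\mathcal H,\qquad
B=\sum_{\alpha\le\nu^2}H_\alpha^{\mathsf T}\otimes B_\alpha\ \text{ on }\mathbf C^\nu\otimes\mathcal H' .
$$

Up to scaling, $\beta(L)$ is the entangled bias of a quantum XOR game [19]. Let $L_M$ be the subspace obtained from $G_M$ by Lemmas 10 and 11.

**Lemma 12.** *If $M$ halts then $\beta(L_M)=1$. Otherwise $\beta(L_M)<1$.*

*Proof.* We regard the $A_\alpha$ and $B_\alpha$ as acting on $\mathcal H\otimes\mathcal H'$. We have $\sum_\alpha A_\alpha^2=(\operatorname{tr}\otimes\mathrm{id})(A^2)\le1$, and likewise for $B$. Therefore the three terms on the right of

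$$
2-2\sum_{\alpha\le\ell}\langle\psi,A_\alpha B_\alpha\psi\rangle
=\sum_{\alpha\le\ell}\|A_\alpha\psi-B_\alpha\psi\|^2
+\Bigl(1-\sum_{\alpha\le\ell}\|A_\alpha\psi\|^2\Bigr)
+\Bigl(1-\sum_{\alpha\le\ell}\|B_\alpha\psi\|^2\Bigr) \tag{2}
$$

are non-negative, and $\beta(L_M)\le1$.

If $M$ halts, there is a finite-dimensional $L_M$-symmetry $\Xi$. Take $A=\Xi$, $B=\Xi^{\mathsf T}$, and $\psi$ maximally entangled. The resulting sum is $\operatorname{tr}(\Xi^2)=1$.

Conversely, suppose that $\beta(L_M)=1$. We show that $\operatorname{val}(G_M)=1$, so that $M$ halts.

*A limiting trace.* Take a sequence of triples $(\psi,A,B)$ along which the sum tends to 1. All limits below are along this sequence. By (2), $A_\alpha\psi$ and $B_\alpha\psi$ tend to $0$ for $\alpha>\ell$, and $A_\alpha\psi-B_\alpha\psi\to0$ for every $\alpha$.

Let $F$ be a non-commutative polynomial in self-adjoint variables $x_\alpha$. Write $F(A)$ for its value at $(A_\alpha)_\alpha$, and $\tilde F$ for the polynomial with each monomial reversed. The $A_\alpha$ commute with the $B_\alpha$, and all are contractions. Moving one letter at a time therefore gives

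$$
F(A)\,\tilde F'(B)\,\psi-(FF')(A)\,\psi\to0 \tag{3}
$$

for all polynomials $F,F'$. Pass to a subsequence along which $\tau(F)=\lim\langle\psi,F(A)\psi\rangle$ exists for every $F$. The state $\tau$ is tracial, because

$$
\tau(Fx_\alpha)=\lim\langle\psi,F(A)B_\alpha\psi\rangle=\lim\langle B_\alpha\psi,F(A)\psi\rangle=\tau(x_\alpha F).
$$

*A symmetry.* In the GNS representation of $\tau$, with cyclic vector $\Omega$, the variables act as self-adjoint contractions $X_\alpha$. A polynomial $F$ that annihilates $\Omega$ acts as zero, since traciality gives $\|FF'\Omega\|^2=\langle FF'F'^*\Omega,F\Omega\rangle$ for all $F'$. In particular, $X_\alpha=0$ for $\alpha>\ell$.

The operator $\Xi=\sum_\alpha H_\alpha\otimes X_\alpha$ is a contraction, because the bound $\|A\|\le1$ passes to the limit on vectors with polynomial entries. Moreover, $(\operatorname{tr}\otimes\tau)(\Xi^2)=\sum_\alpha\tau(x_\alpha^2)=1$ by (2). The diagonal entries of the positive operator $1-\Xi^2$ therefore annihilate $\Omega$, so they vanish. Hence $\Xi^2=1$, and $\Xi$ is an $L_M$-symmetry.

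By Lemmas 11 and 10 there are polynomials $h,P^x_a,R^y_b$ whose GNS images are a non-zero projection and a representation of $G_M$ on its range. Taking real parts, we may assume that these polynomials are self-adjoint. Since $h\Omega\ne0$, we have $\tau(h)>0$.

*Finite-dimensional strategies.* Use the state $\varphi=h(A)\psi/\|h(A)\psi\|$, and put

$$
K_x=\sum_aP^x_a(A)^2,\qquad N_x=\max(1,K_x)^{-1/2}.
$$

The operators $N_xP^x_a(A)^2N_x$ sum to at most 1. Complete them to a measurement for Alice. Define $K'_y$, $N'_y$ and Bob's measurement in the same way from the self-adjoint operators $\tilde R^y_b(B)$.

By (3), $(K_x-1)\varphi\to0$ and $(K'_y-1)\varphi\to0$. Since $|1-\max(1,t)^{-1/2}|\le|t-1|$ for $t\ge0$, it follows that $N_xN'_y\varphi-\varphi\to0$. The probability of the answers $(a,b)$ is at least

$$
\|P^x_a(A)\,\tilde R^y_b(B)\,N_xN'_y\varphi\|^2\ \longrightarrow\ \frac{\|P^x_a\,h\,R^y_b\,\Omega\|^2}{\tau(h)}=\frac{\tau(P^x_aR^y_b)}{\tau(h)} .
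$$

For each pair of questions in the support of $\mu$, these limits sum to 1 and vanish on rejected answers. Thus $\operatorname{val}(G_M)=1$. ∎

**Theorem 13.** *The context distance is not upper semicomputable at the type*

$$
(\mathsf Q^{10}\multimap\mathsf Q)\multimap\mathsf Q^{11}.
$$

*Proof.* For $L=L_M$, put $C=\nu^{-2}\sum_{\alpha\le\ell}H_\alpha\otimes H_\alpha^{\mathsf T}$. This Hermitian matrix is computable from $M$, and its Hilbert–Schmidt norm is at most 1. Hence

$$
\sigma=\sum_{c\in\{0,1\}}|c\rangle\langle c|\otimes\frac{1+(-1)^cC}{2\nu^2}
$$

is a state on $\mathsf Q\otimes\mathsf Q^{10}\otimes\mathsf Q^{10}$.

Let $u$ be a circuit that prepares a state $\sigma'$ on these three registers, which we call $c$, $x$ and $y$. Define $v^u_i$ to act on its argument $f$ as follows: run $u$, measure $c$, measure $f\,x$ to obtain a bit $a$, and return $(a\oplus c\oplus i)\otimes y$.

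Consider a test as in Lemma 5. It gives a two-outcome measurement $(A^0,A^1)$ on $x$ and the first half of $\rho$. It also gives operators $0\le E^0,E^1\le1$ on $y$ and the second half, indexed by the returned bit. Let $\sigma'_c=\langle c|\sigma'|c\rangle$. With tensor factors suitably reordered, the two acceptance probabilities differ by

$$
\operatorname{Tr}\bigl[\bigl((\sigma'_0-\sigma'_1)\otimes\rho\bigr)(A\otimes B)\bigr],\qquad A=A^0-A^1,\quad B=E^0-E^1 .
$$

Here $A$ and $B$ range over all self-adjoint contractions, and by convexity we may take $\rho$ pure. With $\sigma$ in place of $\sigma'$, the supremum of this expression is $\nu^{-2}\beta(L_M)$. Consequently,

$$
\bigl|d(v^u_0,v^u_1)-\nu^{-2}\beta(L_M)\bigr|\le\|\sigma'-\sigma\|_1 .
$$

Circuits approximate $\sigma$ arbitrarily well. By Lemma 12, $M$ therefore fails to halt if and only if there are a circuit $u$ and a rational $\eta$ with

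$$
\|\sigma'-\sigma\|_1<\eta\qquad\text{and}\qquad d(v^u_0,v^u_1)<\nu^{-2}-\eta .
$$

If $d$ were upper semicomputable at this type, we could enumerate the non-halting machines. ∎

### 3.4 Completeness and the dichotomy

At order one, a context never hands a function to the program. It then acts as a single player whose memory can be bounded. This gives the following result, proved in the appendix.

**Theorem 14.** *The context distance of the quantum calculus is computable, uniformly over all types of order at most one.*

**Theorem 15 (Dichotomy).** *Let $\mathsf{Reg}=\mathsf Q^n$ with $n\ge11$, and let $\mathbb A$ be built from $\mathsf{Reg}$ by $\otimes$ and $\multimap$. The following are equivalent:*

1. *some effective sound metric theory is complete at $\mathbb A$;*
2. *the context distance is computable at $\mathbb A$;*
3. *$\mathbb A$ has order at most one.*

*Proof.* Proposition 4 gives (1) ⇔ (2), and Theorem 14 gives (3) ⇒ (2). It remains to refute (2) when $\mathbb A$ has order at least two.

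Write $\mathbb B\lhd\mathbb C$ if there are definable maps $\iota:\mathbb B\vdash\mathbb C$ and $\kappa:\mathbb C\vdash\mathbb B$ with $\kappa\iota=\mathrm{id}$. Neither map increases $d$, so $\iota$ preserves it. Computability at $\mathbb C$ then implies computability at $\mathbb B$.

The relation $\lhd$ is transitive, and it is preserved by $\otimes$ and $\multimap$ in both arguments. Lemma 1 gives $\mathbb I\lhd\mathbb C$ for all $\mathbb C$. Hence

$$
\mathbb B\lhd\mathbb B\otimes\mathbb C,\qquad\mathbb B\lhd\mathbb C\otimes\mathbb B,\qquad\mathbb B\lhd\mathbb C\multimap\mathbb B .
$$

For types $\mathbb B$ built from $\mathsf{Reg}$, three successive structural inductions now give:

- $\mathsf{Reg}\lhd\mathbb B$ always;
- $(\mathsf{Reg}\multimap\mathsf{Reg})\lhd\mathbb B$ if $\operatorname{ord}\mathbb B\ge1$;
- $\bigl((\mathsf{Reg}\multimap\mathsf{Reg})\multimap\mathsf{Reg}\bigr)\lhd\mathbb B$ if $\operatorname{ord}\mathbb B\ge2$.

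In the last induction, a function type of order at least two has either a result of order at least two or an argument of order at least one. The first case uses the induction hypothesis, and the second uses the two preceding claims.

Since $\mathsf Q^k\lhd\mathsf{Reg}$ for $k\le11$, we obtain $\mathbb S_{10,1,11}\lhd\mathbb A$. Theorem 13 completes the proof. ∎

Without entanglement the obstruction disappears, because shared randomness can be fixed in advance. The proof of the next theorem is also in the appendix.

**Theorem 16 (Completeness for probabilistic programs).** *In the probabilistic calculus, $d(v,w)$ is a rational number that can be computed from $v$ and $w$. Hence one effective sound theory is complete at all types. Deciding whether $d(v,w)\ge q$ is NEXP-complete. It is already NEXP-hard to distinguish $d(v,w)=1$ from $d(v,w)\le1/2$ at order two.*

## 4 Examples of metric theories and their models

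**Example 17 (The CHSH programs).** Return to the terms in (1). In the quantum calculus, the result of $f$ is measured before it is used. A test gives self-adjoint contractions $A_x$ and $B_y$ as in the proof of Theorem 13, and its advantage is

$$
\frac14\sum_{x,y}(-1)^{xy}\operatorname{Tr}[\rho\,(A_x\otimes B_y)] .
$$

For a deterministic classical test the $A_x$ and $B_y$ are scalars, and the maximum is $1/2$. For quantum tests the supremum is $1/\sqrt2$, by Tsirelson's bound [22]. Thus $v_0=_{1/2}v_1$ is a sound axiom for probabilistic programs. It becomes unsound once contexts may use qubits, although both programs compute classically.

**Example 18 (All first-order axioms).** Take as axioms all equations $v=_q w$ between closed quantum terms of order at most one with $d(v,w)<q$. This theory is sound by the proof of Proposition 4, and effective by Theorem 14. It derives the exact distance between any two quantum circuits. Nevertheless, by Theorem 9, it proves no non-trivial bound for some arbitrarily close second-order programs. No recursively enumerable sound extension repairs this.

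The terms and tests used in our negative results contain no $\mathtt{cond}$. Those results therefore also hold for the finite signature of gates, preparation and deletion alone.

**Example 19 (The presheaf model).** Following [5], interpret the $\mathtt{cond}$-free quantum calculus in metric-enriched presheaves over channels, with the diamond norm and Day convolution. The type $\mathsf Q^k\multimap\mathsf Q^l$ denotes the presheaf that sends a system $\mathcal E$ to the space of channels $\mathcal E\otimes\mathsf Q^k\to\mathsf Q^l$.

Each term $v$ constructed in Section 3 consists of a circuit, one call, and another circuit. It denotes the natural transformation $\Phi\mapsto v[\Phi]$. By Lemma 5, the distance between two such terms in the model is

$$
\sup_\Phi\|v[\Phi]-w[\Phi]\|_\diamond=2\,d(v,w).
$$

The model thus gives these terms exactly their context distance, up to normalisation. By Theorem 13, its metric is uncomputable on the definable elements of a single hom-space. In particular, no effective theory proves exactly the metric equations that hold in this model.

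## 5 Conclusions and future work

We have compared the bounds that metric equational reasoning can derive with the distances that contexts can observe. For probabilistic programs over bits the two can be made to agree at all types. For quantum programs over registers of at least eleven qubits they can be made to agree exactly at orders zero and one. The negative results apply to every sound method whose bounds can be enumerated, so they also constrain program logics and computable denotational models.

**Future work.** We have not tried to minimise the width eleven, and we do not know whether the distance is computable at $(\mathsf Q\multimap\mathsf Q)\multimap\mathsf Q$. The complete theories that we obtain come from decision procedures, and it remains to present them by natural axiom schemes. Theorem 16 also leaves open the case of continuous distributions, which appear in the probabilistic example of [4].

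## A Lemmata and omitted proofs

*Proof of Lemma 1.* Identities at all types are derivable by η-expansion. The standard translation from natural deduction then turns each term into a derivation with cuts that has the same denotation. Ground operations use (op). The operation $\mathtt{cond}_{\mathbb A}$ uses (if), applied to the identity and the swap $\mathbb A,\mathbb A\vdash\mathbb A\otimes\mathbb A$.

We eliminate a cut between cut-free derivations of $\Gamma\vdash\mathbb A$ and $\Delta,\mathbb A\vdash\mathbb C$ by induction on $\mathbb A$, and then on the sum of their heights.

- If the first derivation is the identity, the cut disappears.
- If it ends in a left rule, (op) or (if), move the cut above that rule. For (if), move it into both branches.
- Otherwise it ends in a right rule, so $\mathbb A\ne X$. If $\mathbb A$ is not principal in the last rule of the second derivation, move the cut above that rule. If it is principal, that rule is the left rule for $\mathbb I$, $\otimes$ or $\multimap$, and the usual reduction leaves only cuts on smaller types.

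Each step preserves the denotation, by the autonomous structure and the bilinearity of composition and tensor.

A cut-free derivation of a sequent whose types have order 0 contains only such types. The rules that can occur in it preserve channels. In particular, every closed term of type $\mathbb I$ denotes $1$.

Define closed terms $\mathrm{in}_{\mathbb A}$ and maps $\mathrm{er}_{\mathbb A}$ together. At $X$ use $0$ and deletion. At $\mathbb I$ use $\ast$ and the identity. At tensors work componentwise. At function types put

$$
\mathrm{in}_{\mathbb A\multimap\mathbb B}=\lambda x.\ \mathrm{er}_{\mathbb A}(x)\ \mathtt{to}\ \ast.\ \mathrm{in}_{\mathbb B},\qquad
\mathrm{er}_{\mathbb A\multimap\mathbb B}(f)=\mathrm{er}_{\mathbb B}(f\ \mathrm{in}_{\mathbb A}).
$$

For closed $v$, the term $\mathrm{er}(v)$ is closed of type $\mathbb I$, so it denotes $1$.

Finally, all rules except (if) plainly preserve definability. Rule (if), applied to terms $v_0$ and $v_1$ in context $\Gamma$, is defined by

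$$
\mathtt{pm}\ \mathtt{cond}(x,\lambda\Gamma.v_0,\lambda\Gamma.v_1)\ \mathtt{to}\ f\otimes g.\ \ \mathrm{er}(g)\ \mathtt{to}\ \ast.\ f\,\Gamma .
$$

Here $\lambda\Gamma$ abstracts the variables of $\Gamma$, and $f\,\Gamma$ applies $f$ to them. ∎

*Proof of Theorem 14.* An *instrument* is a finite family of completely positive maps $\mathcal I_j$ with a common domain and $\sum_j\operatorname{Tr}\circ\,\mathcal I_j=\operatorname{Tr}$. A context of order at most one has the form $\Gamma=\mathsf Q^n,f_1,\dots,f_k$, where $f_i:\mathsf Q^{a_i}\multimap\mathbb B_i$.

We define a set $\mathrm{Seq}(\Gamma;m)$ of linear maps $[\![\Gamma]\!]\to[\![\mathsf Q^m]\!]$ by recursion on the number of symbols $\multimap$ in $\Gamma$. For $k=0$ it is the set of channels. For $k>0$ it consists of the finite sums

$$
\sum_j t_j\circ\mathrm{app}_{i(j)}\circ\mathcal I_j . \tag{4}
$$

The maps $\mathcal I_j:\mathsf Q^n\to\mathsf Q^{a_{i(j)}}\otimes\mathsf Q^{e_j}$ form an instrument, and $\mathrm{app}_i$ applies $f_i$ to the first factor. The map $t_j$ belongs to $\mathrm{Seq}$ for the context consisting of $\mathbb B_{i(j)}$, $\mathsf Q^{e_j}$ and the unused functions. Identities on the other factors are left implicit.

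These sets have two closure properties.

- **(a)** If $(\mathcal R_j)$ is an instrument on the qubits, and the $t_j\in\mathrm{Seq}$ have the same function variables and output type, then $\sum_jt_j\circ\mathcal R_j\in\mathrm{Seq}$. This holds because instruments compose.
- **(b)** If $u\in\mathrm{Seq}(\Gamma;a)$ and $t\in\mathrm{Seq}(\mathsf Q^a,\Delta;m)$, then $t\circ(u\otimes\mathrm{id})\in\mathrm{Seq}(\Gamma,\Delta;m)$. For a channel $u$ this is (a). Otherwise expand $u$ by (4) and apply induction to its continuations.

Every definable map $\Gamma\vdash\mathsf Q^m$ lies in $\mathrm{Seq}(\Gamma;m)$, by induction on a cut-free derivation. All sequents in such a derivation have the same form as its conclusion. The axioms are channels. Rules (op) and (if) use (a), the right rule for $\otimes$ uses (b) twice, and the left rule for $\multimap$ uses (4) and (b).

Conversely, every member of $\mathrm{Seq}$ is a limit of definable maps. Pad the outputs of the instrument to a common size, and approximate by a circuit the channel that also records $j$. Then branch on $j$ using (if), delete the padding, and approximate each $t_j$ by induction.

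It remains to bound the data in (4). For each $i$, sum the $\mathcal I_j$ with $i(j)=i$ after tracing out their memories $\mathsf Q^{e_j}$. The resulting completely positive map $\mathsf Q^n\to\mathsf Q^{a_i}$ has a Stinespring operator $K_i$ with an environment of $n+a_i$ qubits. By uniqueness of dilations, there is an instrument $(\mathcal R_j)_{i(j)=i}$ on that environment such that

$$
\mathcal I_j(\sigma)=(\mathrm{id}\otimes\mathcal R_j)(K_i\sigma K_i^*).
$$

By (a), this instrument can be absorbed into the continuation. If no $j$ has $i(j)=i$, take $K_i=0$ and any continuation. So (4) can be written with one summand for each $i$, given by matrices $K_i$ of known size with $\sum_iK_i^*K_i=1$.

By recursion, $\mathrm{Seq}(\Gamma;1)$ is a semialgebraic set whose defining formula can be computed from $\Gamma$. The distance $d(v,w)$ is the supremum over this set of the absolute value of a linear function with algebraic coefficients. It is computable by Tarski's decision procedure for the real field. ∎

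*Proof of Theorem 16.* The denotation of a test is linear in each occurrence of the coin. It is therefore an average of denotations of coin-free tests, and those tests suffice to determine $d$. The proof of Lemma 1 also applies to the coin-free signature.

Let $\Delta$ range over contexts that contain only function types. We define finite sets of linear maps by simultaneous recursion.

- For $n>0$, the set $\mathrm{Det}(\mathsf{bit}^n,\Delta;\mathbb C)$ consists of the maps whose restriction to each of the $2^n$ bit strings lies in $\mathrm{Det}(\Delta;\mathbb C)$.
- The set $\mathrm{Det}(\Delta;\mathbb C)$ consists of the maps obtained by one right rule, or by the left rule for $\multimap$, from members of $\mathrm{Det}$ for the premises. If $\Delta$ is empty and $\mathbb C=\mathsf{bit}$, it consists instead of the constants $0$ and $1$.

Each step reduces the size of the sequent, so these sets are finite and computable. Their members are definable, using (if).

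Conversely, every coin-free, cut-free derivation denotes a member of $\mathrm{Det}$, by induction on the derivation. This is clear for the identity. For (op) and (if), each restriction of the conclusion to a bit string is a restriction of a premise. For a logical rule, each restriction of the conclusion is obtained by the same rule after fixing the corresponding bits in the premises. Fixing bits preserves membership in $\mathrm{Det}$.

Thus $d(v,w)$ is a maximum of rational numbers indexed by $\mathrm{Det}(\mathbb A;\mathsf{bit})$. Proposition 4 gives the complete theory.

Let $n$ be the size of the input. By linearity, all sequents in the typing derivations of $v$ and $w$ have size $O(n)$. Their denotations can therefore be computed in exponential time. A member of $\mathrm{Det}(\mathbb A;\mathsf{bit})$ is described by a tree of depth $O(n)$ and branching $2^{O(n)}$. It can be guessed and evaluated in exponential time, so the problem lies in NEXP.

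For hardness we use the theorem of Feige and Lovász [9]: every language in NEXP has a two-prover, one-round proof system with a polynomial-time verifier, completeness $1$ and soundness $1/2$. Given an instance, translate the verifier into a circuit. In polynomial time this gives a term

$$
v:\bigl((\mathsf{bit}^k\multimap\mathsf{bit}^l)\otimes(\mathsf{bit}^k\multimap\mathsf{bit}^l)\bigr)\multimap\mathsf{bit}
$$

that queries its two arguments as provers and returns the verdict. Let $w$ erase its argument and return $0$. A test in $\mathrm{Det}$ at this type supplies two Boolean functions and applies a Boolean function to the result. Hence $d(v,w)$ is the largest acceptance probability of the verifier. ∎
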